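\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem*{maintheorem}{Theorem \ref{t:main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\G}{\Gamma}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\wD}{\widehat{D}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\out}{Out}
\DeclareMathOperator{\fix}{Fix}

\title[Centralisers of Dehn twists via fixed subgroups]{Centralisers of Dehn twists of free groups via fixed subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Rodenhausen and Wade's exact sequence for the centraliser of an efficient Dehn twist in $\out(F_n)$. We identify the vertices of the Bass--Serre tree with the representatives of the twist whose fixed subgroups are not cyclic, and show that conjugation preserves adjacency. Only basic facts about free groups and trees are used. The same argument gives the exact sequence in $\aut(F_n)$.
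\end{abstract}

\maketitle

\section{Introduction}

A standard way to understand the centraliser of a group element is to attach a canonical object to the element and let the centraliser act on it. For a multitwist of a surface this object is the system of twisting curves. Up to finite index, the centraliser is then assembled from the twists in these curves and the mapping class groups of the complementary pieces.

For a \emph{Dehn twist} $D$ of a free group, the curves are replaced by a graph of groups $\GG$ with underlying graph $\G$. Cohen and Lustig \cite{CL} showed that the outer class $\wD$ can always be represented by a twist that is \emph{efficient} (Definition~\ref{d:eff}). The edge groups are then cyclic, and their generators mark a finite set $\CC_w$ of conjugacy classes in each vertex group $G_w$. Write $\out(G_w,\CC_w)$ for the group of outer automorphisms of $G_w$ fixing each of these classes, and $DO(\GG)$ for the group of outer classes of all Dehn twists on $\GG$. We give a new proof of the following theorem of Rodenhausen and Wade \cite[Theorem~3.8]{RW}.

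\begin{maintheorem}
Suppose that $\pi_1(\GG,v)\cong F_n$ and that $D$ is an efficient Dehn twist on $\GG$. Then the centraliser $C(\wD)\le\out(F_n)$ admits a homomorphism $\bar\alpha\colon C(\wD)\to\aut(\G)$. Its kernel $C^0(\wD)$ has finite index, and there is an exact sequence
\[1\to DO(\GG)\to C^0(\wD)\to\bigoplus_{w\in V(\G)}\out(G_w,\CC_w)\to1.\]
Moreover $DO(\GG)\cong\mathbb Z^m$, where $m$ is the number of geometric edges of~$\G$.
\end{maintheorem}

The main difficulty is to show that $C(\wD)$ preserves the Bass--Serre tree $T$ of $\GG$. In \cite{RW} this is taken from \cite[Proposition~7.1]{CL}, which rests on the dynamics of Dehn twists on the closure of Outer space \cite{CL2}. The kernel of the sequence is then found using Bass and Jiang's filtration of the stabiliser of $T$ \cite{BJ}. Andrew and Martino's extension to all automorphisms of linear growth \cite{AM} also takes its tree from \cite{CL}. Canonical splittings of the mapping torus offer another approach. Dahmani and Touikan \cite{DT} obtain one from train tracks and JSJ theory. Andrew, Guerch, Horbez and Wade \cite{AGHW} use limiting trees and trees of cylinders, and prove that all centralisers in $\out(F_n)$ are of type VF.

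Our proof uses none of these results. Each vertex $x$ of $T$ gives a representative $D_x$ of $\wD$, obtained by taking $x$ as the basepoint. We show that the $D_x$ are distinct, and that they are exactly the representatives with non-cyclic fixed subgroup (Lemma~\ref{l:vertices}). The vertices fixed by a maximal cyclic subgroup $\langle c\rangle$ form a path, and each step along it multiplies $D_x$ by a positive power of $c$ (Lemma~\ref{l:order}). The first fact recovers the vertices of $T$ from $\wD$, and the second recovers the edges. Attaching a representative to each vertex also identifies the kernel directly (Lemma~\ref{l:kernel}).

Several of the ingredients have appeared before. The description of the vertex groups as fixed subgroups goes back to \cite[Section~7]{CL}; see also \cite[Section~2]{AM}. Feighn and Handel \cite{FH} compare representatives with a common fixed element in order to measure twisting, and our paths are cylinders in the sense of Guirardel and Levitt \cite{GL}. That a large centraliser forces a fixed point in a tree is a standard argument, applied to mapping tori of one-edge twists in \cite{WKS}. Lemmas~\ref{l:image} and~\ref{l:kernel} are direct versions, for our situation, of arguments in \cite{BJ}, \cite{L} and \cite{RW}. What we add is the short derivation of the invariance of $T$ from the definition of efficiency.

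Section~\ref{s:background} fixes notation and Section~\ref{s:out} proves the theorem. In Section~\ref{s:aut} we obtain the version for $\aut(F_n)$, without the stabilisation used in \cite{RW}.

\section{Background}\label{s:background}

\subsection{Free groups}

As in \cite{RW}, we work with a free group $F$ of finite rank $n\ge2$. We identify $g\in F$ with the inner automorphism $\ad_g\colon h\mapsto ghg^{-1}$. Thus $\psi g\psi^{-1}=\psi(g)$ for $\psi\in\aut(F)$, an outer automorphism is a coset of $F$, and the fixed subgroup $\fix\psi$ consists of the elements of $F$ that commute with $\psi$.

Subgroups of $F$ are free. Each $g\ne1$ lies in a unique maximal cyclic subgroup $Z(g)$, which is the centraliser of $g$ and is its own normaliser. In particular, roots in $F$ are unique and non-cyclic subgroups have trivial centraliser. Hence \emph{at most one representative of an outer automorphism is the identity on a given non-cyclic subgroup}.

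\subsection{Graphs of groups and their trees}

Let $\GG$ be a graph of groups on a finite connected graph $\G$. An oriented edge $e$ runs from $\iota(e)$ to $\tau(e)$, has reverse $\bar e$, and carries a group $G_e=G_{\bar e}$ with an injection $f_e\colon G_e\to G_{\tau(e)}$. Fix a set $E^+$ containing one orientation of each geometric edge.

The \emph{path group} $\Pi$ is obtained from the free product of the vertex groups by adding letters $t_e$ and the relations $t_{\bar e}=t_e^{-1}$ and $t_ef_e(a)t_e^{-1}=f_{\bar e}(a)$ for $a\in G_e$. Fix a vertex $v$. Let $P_w\subset\Pi$ be the set of products $g_0t_{e_1}g_1\cdots t_{e_k}g_k$, where $e_1,\dots,e_k$ is a path from $v$ to $w$ and the $g_i$ lie in the successive vertex groups. Then $\pi_1(\GG,v)=P_v$, and we assume that this group is $F$.

The Bass--Serre tree $T$ is an $F$-tree with quotient $\G$ (see \cite{S}). Its vertices over $w$ are the cosets $pG_w$ with $p\in P_w$. Its oriented edges over $e$ are the pairs $xy$ with
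\begin{equation}\label{e:edge}
x=pG_{\iota(e)},\qquad y=qG_{\tau(e)},\qquad p\in P_{\iota(e)},\quad q=pt_e.
\end{equation}
The stabilisers of $x$ and $xy$ in $F$ are $G_x=pG_{\iota(e)}p^{-1}$ and $G_{xy}=qf_e(G_e)q^{-1}$. Recall also that an automorphism of a tree which inverts no edge either fixes a vertex or translates along a unique line, its axis \cite[I.6.4]{S}.

\subsection{Automorphisms and Dehn twists}\label{s:twists}

Suppose that $H_w\in\aut(G_w)$ and $\delta(e)\in G_{\tau(e)}$ are given for all $w$ and $e$, with
\begin{equation}\label{e:compat}
H_{\tau(e)}\circ f_e=\ad_{\delta(e)}\circ f_e.
\end{equation}
The maps $H_w$ and the rule $t_e\mapsto\delta(\bar e)t_e\delta(e)^{-1}$ respect the relations of $\Pi$. They define an automorphism $H$ of $\Pi$, whose inverse is given by the data $H_w^{-1}$ and $H_{\tau(e)}^{-1}(\delta(e)^{-1})$. It preserves each $P_w$. We write $H_{*v}$ for its restriction to $F$, and $\widehat H$ for the outer class of $H_{*v}$.

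A \emph{Dehn twist} $D$ is the special case in which every $H_w$ is the identity and $\delta(e)=f_e(\gamma_e)$ with $\gamma_e$ central in $G_e$. Then
\[D(t_e)=t_ef_e(z_e)^{-1},\qquad\text{where } z_e=\gamma_e\gamma_{\bar e}^{-1}=z_{\bar e}^{-1}.\]
The \emph{twistors} $z_e$, for $e\in E^+$, are arbitrary central elements of the edge groups, and they multiply when twists are composed. The classes $\wD$ form a subgroup $DO(\GG)$ of $\out(F)$, and the automorphisms $D_{*v}$ form a subgroup $DA(\GG)$ of $\aut(F)$.

\subsection{The representative at a vertex}

Let $D$ be a Dehn twist and $x=pG_w$ a vertex of $T$. Set
\[D_x=(\ad_p\circ D\circ\ad_p^{-1})|_F=\bigl(pD(p)^{-1}\bigr)D_{*v}\in\wD.\]
Since $D$ is the identity on $G_w$, the automorphism $D_x$ depends only on $x$ and is the identity on $G_x$. The definition also gives
\begin{equation}\label{e:equiv}
D_{gx}=gD_xg^{-1}\qquad(g\in F).
\end{equation}
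For the edge $xy$ in \eqref{e:edge} we have $D(q)^{-1}D(p)=f_e(z_e)t_e^{-1}$, and so
\begin{equation}\label{e:twistor}
z_{xy}:=D_yD_x^{-1}=qf_e(z_e)q^{-1}\in G_{xy}.
\end{equation}
We call $z_{xy}$ the twistor of $xy$.

\section{Centralisers in $\out(F_n)$}\label{s:out}

\begin{definition}[{\cite[Definition~6.2]{CL}}]\label{d:eff}
A Dehn twist on $\GG$ is \emph{efficient} if the following hold.
\begin{enumerate}
\item[(E1)] The edge map at a vertex of valence one is never onto.
\item[(E2)] The edge maps at a vertex of valence two are never both onto.
\item[(E3)] Every twistor $z_e$ is non-trivial.
\item[(E4)] An element of $G_{\tau(e)}$ with a non-zero power in $f_e(G_e)$ lies in $f_e(G_e)$.
\item[(E5)] If distinct edges $e,e'$ end at $w$, then no positive power of $f_e(z_e)$ is conjugate in $G_w$ to a positive power of $f_{e'}(z_{e'})$.
\end{enumerate}
\end{definition}

Throughout this section $D$ is efficient. We first reprove two facts from \cite[Section~6]{CL}.

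\begin{lemma}\label{l:stab}
The edge stabilisers of $T$ are maximal cyclic subgroups of $F$. The vertex stabilisers are not cyclic.
\end{lemma}

\begin{proof}
By (E3) an edge stabiliser is a free group with non-trivial centre, so it is infinite cyclic. Suppose that $r^k$ fixes an edge, where $r\in F$ and $k\ne0$. Then $r$ has no axis, so it fixes a vertex. The segment spanned by this vertex and the edge is fixed by $r^k$. Applying (E4) to its edges in turn shows that it is fixed by $r$. This proves maximality.

Suppose that $G_w$ is cyclic. Then $G_w\ne F$, so $w$ is not isolated. By (E4) all edge maps into $G_w$ are onto, so by (E1) and (E2) at least three edges end at $w$. Two of their twistors have the same sign in $G_w\cong\mathbb Z$, contrary to (E5).
\end{proof}

\subsection{Recovering the tree from $\wD$}

\begin{lemma}\label{l:order}
Let $c$ generate a maximal cyclic subgroup of $F$, and let $T^c$ be its fixed subtree. For vertices $x,y$ of $T^c$, write $x<_cy$ if $D_yD_x^{-1}$ is a positive power of $c$. Then $<_c$ is a strict total order, and two vertices of $T^c$ are adjacent if and only if they are consecutive in this order.
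\end{lemma}

\begin{proof}
Each edge of $T^c$ has stabiliser $\langle c\rangle$. Orient it so that its twistor is a positive power of $c$. Suppose that $xy$ and $x'y$ are both oriented towards $y$. Their twistors have a common positive power, so by \eqref{e:twistor} and (E5) they lie over the same oriented edge of $\G$. Some $g\in F$ therefore takes $xy$ to $x'y$. It normalises $\langle c\rangle$, so $g\in\langle c\rangle$ and $x=x'$.

Thus each vertex has at most one incoming edge. Replacing $c$ by $c^{-1}$, it also has at most one outgoing edge. So $T^c$, if non-empty, is a directed path, possibly infinite. If $y$ comes after $x$ on this path, then $D_yD_x^{-1}$ is the product of the twistors in between, which is a positive power of $c$. Hence $<_c$ is the order along the path.
\end{proof}

\begin{lemma}\label{l:vertices}
Every $\phi\in\wD$ with non-cyclic fixed subgroup is equal to $D_x$ for some vertex $x$. The map $x\mapsto D_x$ is injective.
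\end{lemma}

\begin{proof}
Given any $\phi\in\wD$, put
\[g_x=\phi D_x^{-1}\in F\qquad\text{and}\qquad\sigma(x)=g_xx.\]
For an edge $xy$ we have $g_x=g_yz_{xy}$, so $g_xy=\sigma(y)$. Thus $\sigma$ agrees with $g_x$ on $x$ and all its neighbours. It is therefore a covering map $T\to T$, and so an automorphism. It induces the identity on $\G$, so it inverts no edge. If $\sigma$ fixes an edge $xy$ then so does $g_x$, and Lemma~\ref{l:stab} gives:
\begin{equation}\label{e:key}
\text{if $\sigma$ fixes $xy$ and $g_x\ne1$, then $G_{xy}=Z(g_x)$.}
\end{equation}
For $h\in\fix\phi$, equation \eqref{e:equiv} gives $g_{hx}=hg_xh^{-1}$. Hence $\fix\phi$ commutes with $\sigma$.

To prove the first claim, we assume that $g_x\neq1$ for all $x$ and show that $\fix\phi$ is cyclic. If $\sigma$ has an axis, then $\fix\phi$ acts on it by translations. The kernel of this action fixes an edge, so it is cyclic. Thus the free group $\fix\phi$ is soluble, and hence cyclic. Otherwise the fixed subtree of $\sigma$ is non-empty, and by \eqref{e:key} the group $Z=Z(g_x)$ is the same for all its vertices $x$. Each $h\in\fix\phi$ preserves this subtree, so $hZh^{-1}=Z(g_{hx})=Z$. Hence $\fix\phi\le Z$.

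For the second claim, suppose that $D_x=D_y$ with $x\ne y$, and choose such a pair at minimal distance. Take $\phi=D_x$. Then $\sigma$ fixes $x$ and $y$, and so fixes the segment between them. By minimality $g_u\ne1$ at each interior vertex $u$, so by \eqref{e:key} all edges of the segment have the same stabiliser $\langle c\rangle$. Lemma~\ref{l:order} now says that $D_yD_x^{-1}$ is a non-zero power of $c$, a contradiction.
\end{proof}

Let $N$ be the preimage of $C(\wD)$ in $\aut(F)$. It consists of the automorphisms that conjugate the coset $\wD$ to itself.

\begin{proposition}\label{p:action}
The formula $D_{\psi x}=\psi D_x\psi^{-1}$ defines an action of $N$ on $T$ which extends the action of $F$ and satisfies $z_{\psi x\,\psi y}=\psi(z_{xy})$.
\end{proposition}

\begin{proof}
For $\psi\in N$, the automorphism $\psi D_x\psi^{-1}$ lies in $\wD$ and is the identity on the non-cyclic group $\psi(G_x)$. By Lemma~\ref{l:vertices} the formula defines an action on the vertices, and by \eqref{e:equiv} it extends that of $F$. For any two vertices we have
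\[D_{\psi y}D_{\psi x}^{-1}=\psi(D_yD_x^{-1}).\]
Let $c$ generate the stabiliser of an edge. As $\psi c\psi^{-1}=\psi(c)$, the element $\psi$ maps the vertices of $T^c$ bijectively to those of $T^{\psi(c)}$. By the displayed equation it carries $<_c$ to $<_{\psi(c)}$. It therefore takes consecutive vertices to consecutive vertices, and so edges to edges by Lemma~\ref{l:order}. The same equation gives the claim about twistors.
\end{proof}

\subsection{The exact sequence}

Since $F$ is normal in $N$, the group $C(\wD)=N/F$ acts on the finite graph $\G=F\backslash T$. This defines $\bar\alpha\colon C(\wD)\to\aut(\G)$, and its kernel $C^0(\wD)$ has finite index.

For each vertex $w$ of $\G$ choose $p_w\in P_w$, with $p_v=1$. Put $x_w=p_wG_w$ and identify $G_w$ with $G_{x_w}$ by $\ad_{p_w}$. An element of $C^0(\wD)$ has a representative fixing $x_w$, which is unique up to multiplication by $G_{x_w}$. Restricting these representatives to the groups $G_{x_w}$ gives a homomorphism
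\[\bar A\colon C^0(\wD)\to\bigoplus_{w\in V(\G)}\out(G_w).\]
Choose a generator $a_e$ of each $G_e$, and let $\CC_w$ be the set of $G_w$-conjugacy classes of the elements $f_e(a_e)$ with $\tau(e)=w$. The groups $\aut(G_w,\CC_w)$ and $\out(G_w,\CC_w)$ are the pointwise stabilisers of this set.

\begin{lemma}\label{l:image}
The image of $\bar A$ is $\bigoplus_w\out(G_w,\CC_w)$, and $DO(\GG)\le\ker\bar A$.
\end{lemma}

\begin{proof}
Let $\psi$ represent an element of $C^0(\wD)$ and fix $x_w$, and let $\tau(e)=w$. Taking $q=p_w$ in \eqref{e:edge} gives an edge ending at $x_w$ whose twistor is identified with $f_e(z_e)$. Its image under $\psi$ lies over $e$ and ends at $x_w$, so is its translate by some $g\in G_{x_w}$. By Proposition~\ref{p:action}, $\psi$ and $\ad_g$ agree on $f_e(z_e)$. They agree on $f_e(a_e)$ by uniqueness of roots. Thus $\psi$ fixes each class in $\CC_w$.

Conversely, let $H_w\in\aut(G_w,\CC_w)$ be given for all $w$. There are then elements $\delta(e)$ satisfying \eqref{e:compat}. Choose any, and let $H\in\aut(\Pi)$ be as in Section~\ref{s:twists}. The automorphisms $HD$ and $DH$ agree on the vertex groups, and both send $t_e$ to $\delta(\bar e)t_ef_e(z_e)^{-1}\delta(e)^{-1}$. So $H$ commutes with $D$, and conjugates $\ad_pD\ad_p^{-1}$ to $\ad_{H(p)}D\ad_{H(p)}^{-1}$. Hence $H_{*v}$ lies in $N$ and acts on $T$ by $pG_w\mapsto H(p)G_w$.

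This map sends the edge \eqref{e:edge} defined by $e$ and $p$ to the one defined by $e$ and $H(p)\delta(\bar e)$, so $\widehat H\in C^0(\wD)$. The representative $\bigl(p_wH(p_w)^{-1}\bigr)H_{*v}$ fixes $x_w$ and restricts to $H_w$. Thus $\bar A(\widehat H)$ is the tuple of outer classes of the $H_w$. Taking $H$ to be a Dehn twist gives the last claim.
\end{proof}

\begin{lemma}\label{l:kernel}
We have $\ker\bar A=DO(\GG)\cong\bigoplus_{e\in E^+}G_e$.
\end{lemma}

\begin{proof}
Let $\Psi\in\ker\bar A$. For each vertex $x$ of $T$ there is a representative $\psi_x\in\Psi$ which is the identity on $G_x$: this holds for the $x_w$ by definition, and for their translates by conjugation. It is unique because $G_x$ is not cyclic, so $\psi_{gx}=g\psi_xg^{-1}$ for $g\in F$.

For an edge $xy$, the element $\psi_y\psi_x^{-1}$ of $F$ centralises the maximal cyclic group $G_{xy}$, and so belongs to it. By \eqref{e:twistor} we can choose the twistors of a Dehn twist $D'$ so that
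\[D'_y(D'_x)^{-1}=\psi_y\psi_x^{-1}\]
for one lift $xy$ of each $e\in E^+$. Conjugating by $F$ and taking inverses gives this equation for all edges of $T$. As $T$ is connected, $\theta=(D'_x)^{-1}\psi_x$ is independent of $x$. Replacing $x$ by $gx$ shows that $\theta$ commutes with every $g\in F$, so $\theta=1$. Hence $\Psi=\widehat{D'}\in DO(\GG)$.

Finally, the outer class of any Dehn twist $D'$ determines each $D'_x$, by the uniqueness above. It therefore determines the twistors, by \eqref{e:twistor}. So the surjection $\bigoplus_{e\in E^+}G_e\to DO(\GG)$ is injective.
\end{proof}

As each $G_e$ is infinite cyclic, Lemmas~\ref{l:image} and~\ref{l:kernel} complete the proof of the theorem.

\begin{theorem}[Rodenhausen--Wade]\label{t:main}
Suppose that $\pi_1(\GG,v)\cong F_n$ and that $D$ is an efficient Dehn twist on $\GG$. Then the centraliser $C(\wD)\le\out(F_n)$ admits a homomorphism $\bar\alpha\colon C(\wD)\to\aut(\G)$. Its kernel $C^0(\wD)$ has finite index, and there is an exact sequence
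\[1\to DO(\GG)\to C^0(\wD)\to\bigoplus_{w\in V(\G)}\out(G_w,\CC_w)\to1.\]
Moreover $DO(\GG)\cong\mathbb Z^m$, where $m$ is the number of geometric edges of~$\G$.\qed
\end{theorem}

\begin{remark}
The maps $\bar\alpha$ and $\bar A$ agree with those of \cite{RW}, which are defined on twistor-preserving automorphisms $H$ of $\GG$ that may move $\G$ by a graph automorphism $H_\G$. Indeed, such an $H$ commutes with $D$ on $\Pi$. As in Lemma~\ref{l:image}, a representative $(\ad_WH)|_F$ with $W\in P_{H_\G(v)}$ then acts on $T$ by $pG_w\mapsto WH(p)G_{H_\G(w)}$, and this map covers $H_\G$.
\end{remark}

\section{Centralisers in $\aut(F_n)$}\label{s:aut}

Following \cite[Section~4]{RW}, call $D$ \emph{pointedly efficient} if it satisfies Definition~\ref{d:eff}, except that (E1) and (E2) may fail at $v$. These two conditions were used only to show that vertex groups are not cyclic. So Lemma~\ref{l:stab} still holds, apart from the stabilisers of vertices over $v$, and Lemmas~\ref{l:order} and~\ref{l:vertices} hold with the same proofs. Let $\aut(\G,v)$ be the stabiliser of $v$ in $\aut(\G)$.

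\begin{theorem}[Rodenhausen--Wade]
If $D$ is pointedly efficient, then the centraliser $C(D_{*v})\le\aut(F_n)$ admits a homomorphism to $\aut(\G,v)$. Its kernel $C^0(D_{*v})$ has finite index, and there is an exact sequence
\[1\to DA(\GG)\to C^0(D_{*v})\to\aut(G_v,\CC_v)\oplus\bigoplus_{w\ne v}\out(G_w,\CC_w)\to1.\]
Moreover $DA(\GG)\cong\mathbb Z^m$, where $m$ is the number of geometric edges of~$\G$.
\end{theorem}

\begin{proof}
Write $o=x_v$, so that $D_o=D_{*v}$, and replace $N$ by $F\cdot C(D_{*v})$. This group permutes the $D_x$ by conjugation. For vertices not over $v$ this follows from Lemma~\ref{l:vertices}. For the others, $\psi D_{go}\psi^{-1}=D_{\psi(g)o}$ whenever $\psi\in C(D_{*v})$ and $g\in F$. The proof of Proposition~\ref{p:action} now gives an action on $T$ in which $C(D_{*v})$ is the stabiliser of $o$, and hence a homomorphism $C(D_{*v})\to\aut(\G,v)$.

Define $\bar B$ on its kernel in the same way as $\bar A$, but record at $v$ the restriction $\psi|_{G_v}$ itself. The automorphism $H_{*v}$ in the proof of Lemma~\ref{l:image} commutes with $D_{*v}$ and restricts to $H_v$. That proof therefore shows that $\bar B$ has the stated image and that $DA(\GG)\le\ker\bar B$.

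Given $\psi\in\ker\bar B$, put $\psi_{go}=g\psi g^{-1}$. This is well defined because $\psi$ commutes with $G_v$. At the remaining vertices define $\psi_x$ as in Lemma~\ref{l:kernel}. The proof of that lemma gives a Dehn twist $D'$ with $D'_x=\psi_x$ for all $x$, so $\psi=D'_{*v}\in DA(\GG)$. Lastly, for any Dehn twist $D'$, the automorphism $D'_{*v}$ determines every $D'_x$, by \eqref{e:equiv} over $v$ and by uniqueness elsewhere. So it determines the twistors, and $DA(\GG)\cong\bigoplus_{e\in E^+}G_e$.
\end{proof}

\end{document}
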